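\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\conv}{conv}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{On the Sharp Threshold for Topological Minors\\ in Random Simplicial Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A complex contains the complete $k$-complex $K_t^k$ as a \emph{topological minor} if one of its subcomplexes is a subdivision of $K_t^k$. Gundert and Wagner proved that in the random complex $X^k(n,p)$ the threshold for this property is $O(n^{-1/k})$, and that this is the right order for $k=2$. They left two questions open: the lower bound for $k>2$, and whether the threshold is sharp.

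We answer both. For all $k\ge2$ and $t\ge k+4$ there is a sharp threshold at $(\gamma_kn)^{-1/k}$, where $\gamma_2=256/27$ and $\gamma_k=(k+1)^{k+1}/k^k$ for $k\ge3$. At this point the number of vertices of the largest complete topological minor jumps from at most $k+3$ to $\Theta((n/\log n)^{1/(k+1)})$. The main new tool is a stability version of the Lower Bound Theorem for spheres.

\section{Introduction}

Subdivisions of complete graphs enter the random graph $G(n,p)$ together with the giant component: for each fixed $t\ge4$, a subdivision of $K_t$ appears at the sharp threshold $1/n$, as shown by Ajtai, Koml\'os and Szemer\'edi \cite{AKS}. Recall that $\hat p=\hat p(n)$ is a \emph{sharp threshold} for an increasing property if, for each fixed $\epsilon>0$, the property a.a.s.\ fails for $p\le(1-\epsilon)\hat p$ and a.a.s.\ holds for $p\ge(1+\epsilon)\hat p$. Here \emph{a.a.s.}\ means with probability $1-o(1)$ as $n\to\infty$.

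We study the same question for the random complex $X^k(n,p)$ of Linial, Meshulam and Wallach \cite{LM,MW}. It contains all subsets of $[n]$ of size at most $k$, and each subset of size $k+1$ independently with probability $p$. The role of $K_t$ is played by $K_t^k$, the $k$-skeleton of a simplex with $t$ vertices.

Cohen, Costa, Farber and Kappeler \cite{CCFK} found subdivisions of every fixed $2$-complex in $X^2(n,p)$ for $p\ge n^{-1/2+\epsilon}$; see Farber and Nowik \cite{FN} for a multi-parameter version. Gundert and Wagner \cite{GW} showed that in every dimension $p\ge C(t,k)\,n^{-1/k}$ is enough for a subdivision of $K_t^k$. For $k=2$ and $t\ge10$ they proved a lower bound of the same order. They expected the threshold to be sharp, and stated the lower bound for $k\ge3$ as an open problem.

Since then, sharp thresholds have been found for two problems about filling a single simplex. Put
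\[
\gamma_2=\frac{256}{27},\qquad \gamma_k=\frac{(k+1)^{k+1}}{k^k}\quad(k\ge3),\qquad \hat p=(\gamma_kn)^{-1/k}.
\]
For $k=2$, Luria and Peled \cite{LuriaPeled} showed that $\hat p$ is the sharp threshold for every $3$-cycle to bound a disk. For $k\ge3$, Lubetzky and Peled \cite{LubetzkyPeled} showed that $\hat p$ is the sharp threshold for filling simplices by \emph{stacked} triangulations, which arise by repeatedly coning off a $k$-simplex from a new interior vertex. Their theorem leaves open whether other subdivisions appear earlier. We determine the threshold when all subdivisions are allowed. As in \cite{GW}, a subdivision is a geometric (linear) one, and faces of every dimension may be subdivided.

\begin{theorem}\label{thm:main}
For every $k\ge2$ and every fixed $t\ge k+4$, the property that $X^k(n,p)$ contains $K_t^k$ as a topological minor has the sharp threshold $\hat p=(\gamma_kn)^{-1/k}$.
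\end{theorem}

Both halves hold in a stronger form. Above the threshold we find the order of magnitude of the largest complete topological minor.

\begin{theorem}\label{thm:upper}
Let $k\ge2$ and $\epsilon,c>0$. There are constants $\beta=\beta(k,\epsilon)>0$ and $\beta'=\beta'(k,c)$ with the following properties.
\begin{enumerate}
\item[(i)] If $p\ge(1+\epsilon)\hat p$, then a.a.s.\ $X^k(n,p)$ contains a subdivision of $K_t^k$ for $t=\lfloor\beta(n/\log n)^{1/(k+1)}\rfloor$.
\item[(ii)] If $p\le cn^{-1/k}$, then a.a.s.\ it contains none for $t=\lceil\beta'(n/\log n)^{1/(k+1)}\rceil$.
\end{enumerate}
\end{theorem}

Below the threshold, allowing subdivisions changes the expected number of copies of $K_t^k$ by only a constant factor.

\begin{theorem}\label{thm:lower}
Fix $k\ge2$, $t\ge k+3$ and $0<\epsilon<1$. For $p\le(1-\epsilon)\hat p$, the expected number of subdivisions of $K_t^k$ in $X^k(n,p)$ is $O\big(n^tp^{\binom t{k+1}}\big)$.
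\end{theorem}

For $t\ge k+4$ we have $\frac1t\binom t{k+1}\ge\frac{(k+2)(k+3)}6>k$, so this bound tends to $0$. Thus Theorems~\ref{thm:upper} and~\ref{thm:lower} imply Theorem~\ref{thm:main}. The range of $t$ in Theorem~\ref{thm:main} is best possible. Indeed, $K_{k+3}^k$ has $(k+2)/2\le k$ facets per vertex, and the usual second moment argument for subcomplexes (see \cite{CCFK}) finds an unsubdivided copy with probability bounded away from $0$ whenever $p=\Omega(n^{-1/k})$.

For fixed $t$, the substance of Theorem~\ref{thm:upper}(i) is already in \cite{LuriaPeled,LubetzkyPeled}, and the case $k=2$ of Theorem~\ref{thm:lower} is a first moment calculation like those in \cite{GW,LuriaPeled}. Our main contributions are the lower bound for $k\ge3$ and the optimal growth of $t$. For the latter we give a separate proof of the upper bound. It starts from the paths in common links used in \cite{GW}, an idea of Brown, Erd\H os and S\'os \cite{BES}, and allows each step of a path to be subdivided.

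For the lower bound we use the theorem of Adiprasito and Benedetti \cite{AB} that a simplex has only exponentially many subdivisions in terms of the number of facets. Combined with the Lower Bound Theorem, this gives the order $n^{-1/k}$, but not the constant. To get the constant we have to understand the spheres for which the Lower Bound Theorem is nearly tight. The \emph{excess} of a $k$-sphere $S$ with $f_0$ vertices and $f_k$ facets is
\[
\exc(S)=f_k-kf_0+(k-1)(k+2).
\]

\begin{theorem}\label{thm:stability}
Let $k\ge3$, and let $S$ be a homology $k$-sphere that has no missing $k$-face and is not the boundary of a simplex. Then for all but at most $11k\exc(S)$ vertices of $S$, the link is the suspension of the boundary of a $(k-1)$-simplex.
\end{theorem}

The number of vertices itself cannot be bounded: the join of any cycle with the boundary of a $(k-1)$-simplex has excess $k-2$. The closest earlier results concern $g_2$, the corresponding excess in the number of edges. Nevo and Novinsky \cite{NN} classified the spheres with $g_2=1$, Zheng \cite{Zheng} treated $g_2=2$, and Swartz \cite{Swartz} proved that manifolds of a given dimension with bounded $g_2$ have finitely many topological types.

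\section{Preliminaries}

\paragraph{Simplicial Complexes.}
We write $f_i(X)$ for the number of $i$-dimensional faces of $X$. The \emph{facets} of a $k$-complex are its $k$-faces. The proper subsets of a set $\tau$ form the complex $\partial\tau$, and $\tau$ is a \emph{missing $j$-face} of $X$ if $|\tau|=j+1$, $\partial\tau\subseteq X$ and $\tau\notin X$. Links are denoted by $\lk$ and joins by $*$. The \emph{degree} of a vertex is its number of neighbours. A \emph{stellar subdivision} of a facet $\tau$ replaces it by $w*\partial\tau$ for a new vertex $w$.

\paragraph{Subdivisions and Fillings.}
Realize $K_t^k$ in a geometric simplex with vertex set $[t]$. A \emph{subdivision} of $K_t^k$ is a geometric simplicial complex $Z$ with the same underlying space, each simplex of which lies in a simplex of $K_t^k$. A complex \emph{contains} $Z$ if it has a subcomplex isomorphic to $Z$.

The \emph{carrier} of a vertex of $Z$ is the smallest face of $K_t^k$ containing it. The vertex is \emph{inner} if its carrier is a facet, and \emph{outer} otherwise. For $Q\subseteq[t]$, let $Z_Q$ be the subcomplex induced by the vertices whose carrier is a subset of $Q$. It triangulates $\conv Q$ if $|Q|\le k+1$, and it is a $k$-sphere if $|Q|=k+2$. Two subdivisions have the same \emph{type} if some isomorphism between them preserves carriers.

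A \emph{filling} of a $k$-simplex $\sigma$ is a subdivision of $\sigma$ in which no proper face is subdivided. An isomorphism between triangulated balls is determined by its values on one top-dimensional simplex. In particular, the only automorphism of a filling that fixes the vertices of $\sigma$ is the identity.

\paragraph{Spheres and the Lower Bound Theorem.}
A \emph{homology $k$-sphere} is a pure $k$-complex in which the link of each face $\rho$, including $\rho=\emptyset$, has the $\mathbb Z_2$-homology of a sphere of dimension $k-|\rho|$. We call it \emph{trivial} if it is the boundary of a $(k+1)$-simplex, \emph{stacked} if it arises from a trivial one by stellar subdivisions of facets, and \emph{prime} if it has no missing $k$-face. The next theorem is due to Barnette \cite{Barnette}, with the case of equality due to Kalai \cite{Kalai}. A proof for all normal pseudomanifolds, and hence for homology spheres, is in \cite{BD}.

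\begin{theorem}[Lower Bound Theorem]\label{thm:LBT}
A homology $k$-sphere $S$ with $k\ge2$ satisfies $f_1(S)\ge(k+1)f_0(S)-\binom{k+2}2$ and $\exc(S)\ge0$. For $k\ge3$, we have $\exc(S)=0$ only if $S$ is stacked.
\end{theorem}

So for $k\ge3$, a nontrivial prime homology $k$-sphere has excess at least $1$.

We also need the standard decomposition into connected summands (see, e.g., \cite{NN,Zheng}). If $\tau$ is a missing $k$-face of a homology $k$-sphere $S$, $k\ge2$, then $S\cup\{\tau\}$ is the union of two homology $k$-spheres whose intersection is the simplex $\tau$. Their missing $k$-faces are the other missing $k$-faces of $S$. Cutting along all missing $k$-faces gives the \emph{prime pieces} of $S$, which are glued along these faces in the pattern of a tree. The pieces can be ordered so that each one after the first shares exactly $k+1$ vertices with the union of the earlier ones. Counting vertices and facets shows that their excesses add up to $\exc(S)$. A vertex in no missing $k$-face lies in a single piece, and has the same link there as in $S$.

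\paragraph{Enumeration Results.}
Our starting point for counting is the following bound.

\begin{theorem}[Adiprasito and Benedetti \cite{AB}]\label{thm:AB}
For each $k$ there is a constant $C_0$ such that, up to isomorphism, at most $C_0^N$ geometric simplicial complexes with $N$ facets triangulate a convex $k$-polytope in $\R^k$.
\end{theorem}

In the plane exact numbers are known. By results of Tutte \cite{Tutte} and Brown \cite{Brown}, the number of triangulated disks with a given boundary cycle of length $\ell+3$ and $s$ unlabelled interior vertices is
\begin{equation}\label{eq:brown}
D(s,\ell)=\frac{2\,(2\ell+3)!}{(\ell+2)!\,\ell!}\cdot\frac{(4s+2\ell+1)!}{s!\,(3s+2\ell+3)!}\le22^{\ell+1}\gamma_2^{\,s}.
\end{equation}
For the inequality, bound the first factor by $16\cdot8^\ell$ and the second by $\binom{4s+2\ell+1}s\le4^s(4/3)^{3s+2\ell+1}$. Each of these disks has $2s+\ell+1$ triangles.

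For $k=2$, let $\T_s$ be the set of the $D(s,0)$ disks bounded by a triangle. They are fillings by F\'ary's theorem. For $k\ge3$, let $\T_s$ be the set of types of fillings obtained from a $k$-simplex by $s$ stellar subdivisions of facets. There are $\frac1{ks+1}\binom{(k+1)s}s$ of them (see \cite[Section~2.2]{LubetzkyPeled}). In both cases each member of $\T_s$ has $s$ inner vertices and $ks+1$ facets, and Stirling's formula gives
\begin{equation}\label{eq:growth}
|\T_s|^{1/s}\longrightarrow\gamma_k\qquad(s\to\infty).
\end{equation}

\section{On Spheres of Small Excess}\label{sec:stability}

We prove Theorem~\ref{thm:stability} first, since it involves no randomness. Throughout this section $k\ge3$.

Call a vertex $u$ \emph{thin} if $\lk(u)=\partial\{a,b\}*\partial F$ with $|F|=k$. Such a vertex has degree $k+2$. The pair $\{a,b\}$ is the only non-edge of the link. We call $a$ and $b$ the \emph{poles} of $u$, and $F$ its \emph{base}. The link of the edge $ua$ is $\partial F$ and has $k$ vertices, while for $v\in F$ the link of $uv$ has $k+1$ vertices. Consequently:
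\begin{equation}\label{eq:poles}
\text{if a pole $a$ of $u$ is thin, then $u$ is a pole of $a$, and $a$ has base $F$.}
\end{equation}
A vertex is \emph{tubular} if it is thin and both its poles are thin. Let $\nu(S)$ be the number of vertices of $S$ that are not tubular.

We begin with spheres whose vertex links are prime. For $k\ge4$ it is enough to sum the Lower Bound Theorem over the links, a classical device. For $k=3$ we combine edge contractions with rigidity. The idea of producing independent stresses from an independent set of vertices is due to Chudnovsky and Nevo \cite{CN}; see also Novik and Zheng \cite{NZ}.

\begin{lemma}\label{lem:primelinks}
Let $S$ be a nontrivial prime homology $k$-sphere in which all vertex links are prime. Then $f_0(S)\le(k+1)\exc(S)$ if $k\ge4$, and $f_0(S)\le19\exc(S)$ if $k=3$.
\end{lemma}

\begin{proof}
Write $e=\exc(S)$. No vertex link is trivial: if $\lk(u)=\partial\tau$, then either $\tau$ is a missing $k$-face or $S=\partial(\tau\cup\{u\})$.

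Let $k\ge4$. Every link has excess at least $1$, so $f_{k-1}(\lk(u))\ge(k-1)\deg u-(k-2)(k+1)+1$. Summing over $u$ and using the bound on $f_1$ in Theorem~\ref{thm:LBT}, we get
\[
(k+1)f_k\ge2(k-1)f_1-(k-2)(k+1)f_0+f_0\ge(k+1)\big(kf_0-(k-1)(k+2)\big)+f_0,
\]
which is the claim.

Now let $k=3$. Then $S$ is a closed $3$-manifold whose vertex links are $2$-spheres, and Euler's relation gives $e=f_1-4f_0+10$. We show that every independent set $I=\{u_1,\dots,u_m\}$ in the graph of $S$ has $m\le2e$. By Tur\'an's theorem there is one with $m\ge f_0^2/(f_0+2f_1)\ge f_0^2/(9f_0+2e)$. It then follows that $f_0^2\le18ef_0+4e^2$, and so $f_0\le19e$.

Place the vertices generically in $\R^4$, and identify each pair of vertices with its row in the rigidity matrix. We use three standard facts, for which see also \cite{Kalai}.
\begin{enumerate}
\item[(R1)] The pairs within a set of $q\ge4$ vertices span a space of dimension $4q-10$.
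\item[(R2)] The edges of a connected closed triangulated $3$-manifold have rank $4f_0-10$.
\item[(R3)] The edges of a cone over a planar graph are linearly independent \cite{Gluck,Whiteley}.
\end{enumerate}
The star of a vertex of degree $d$ has $4d-6=4(d+1)-10$ edges. By (R1) and (R3), they span every pair of vertices of the star.

Let $G_j$ be the graph of $S$ with $u_{j+1},\dots,u_m$ deleted, and let $D_j$ be the space of linear dependencies among its edges. Then $D_0\subseteq\dots\subseteq D_m$, and $\dim D_m=e$ by (R2). So $J=\{u_j:D_j=D_{j-1}\}$ has at least $m-e$ elements. It remains to show that $|J|\le e$.

A \emph{diagonal} of $u$ is a pair of neighbours of $u$ that is not an edge of $\lk(u)$. Let $xy$ be a diagonal of $u_j\in J$, and write $xy$ as a linear combination of the edges of the star of $u_j$. These edges lie in $G_j$, as $I$ is independent. The graph of $\lk(u_j)$ together with $xy$ is contained in a cone with apex $x$ over a planar graph. By (R3), the combination must therefore use an edge at $u_j$. Since $D_j=D_{j-1}$, it follows that $xy$ is not spanned by the edges of $G_{j-1}$. Hence $xy$ is not an edge of $S$, and it is not a diagonal of any $u_i$ with $i<j$.

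For each $u\in J$ choose a neighbour $w$. Let $B$ be the disk formed by the faces of $\lk(u)$ that avoid $w$, and let $C$ be its boundary cycle. As $\lk(u)$ is prime and nontrivial, $C$ has length at least $4$ and has no chord in $\lk(u)$. Replace the star of $u$ by the ball $w*B$, which has the same boundary. Every interior face of this ball contains $w$ and a vertex of $B$ outside $C$, and so it contains a diagonal of $u$. By the previous paragraph, such a face belongs neither to $S$ nor to the ball of another vertex of $J$.

We can therefore make all these replacements at once, and we obtain a simplicial complex homeomorphic to $S$. Each replacement removes one vertex and lowers the number of facets by the length of $C$, so it lowers the excess by at least $1$. The final excess is nonnegative, and thus $|J|\le e$.
\end{proof}

The next lemma implies Theorem~\ref{thm:stability}. Its proof splits a vertex along a missing face of its link, an operation used by Swartz \cite{Swartz} and Zheng \cite{Zheng}.

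\begin{lemma}\label{lem:tubular}
Every nontrivial prime homology $k$-sphere $S$ satisfies
\[
\nu(S)+2k+8\le11k\exc(S).
\]
\end{lemma}

\begin{proof}
We use induction on $e=\exc(S)\ge1$. If all vertex links are prime, the claim follows from Lemma~\ref{lem:primelinks}. So suppose that $\lk(u)$ has a missing $(k-1)$-face $F$. Then $F\notin S$, since otherwise $F\cup\{u\}$ would be a missing $k$-face of $S$.

Cut $\lk(u)$ along $F$ into homology spheres $L_1$ and $L_2$, both having $F$ as a facet. Let $S'$ be obtained from $S$ by replacing the star of $u$ with $B=(u_1*L_1)\cup(u_2*L_2)$, where $u_1,u_2$ are new vertices. We check that $S'$ is a homology sphere. The link of a face containing $u_i$ is a link in $L_i$, and the link of $F$ consists of two points. For $\rho\in\lk(u)$, the complex $\lk_B(\rho)$ is a cone, or a union of two cones meeting in a nonempty simplex. In the link of $\rho$ we have thus exchanged one acyclic complex for another, attached along the same subcomplex, and this preserves homology. All other links are unchanged.

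The sphere $S'$ has one more vertex and two more facets than $S$, so $\exc(S')=e-(k-2)\le e-1$. Every vertex outside $F\cup\{u_1,u_2\}$ has the same link in $S'$ as in $S$, up to renaming $u_1$ or $u_2$ as $u$.

Every missing $k$-face $\tau$ of $S'$ contains $F$. Suppose it does not. If $\tau$ avoids $u_1$ and $u_2$, it is a missing face of $S$. If $\tau=F'\cup\{u_i\}$, then $F'$ is a face of $S$ and a missing face of $L_i$, hence of $\lk(u)$, so $F'\cup\{u\}$ is a missing face of $S$. Both cases contradict the primality of $S$.

It follows that every prime piece of $S'$ contains $F$. In each piece exactly two facets contain $F$, so the tree of pieces is a path $P_1,\dots,P_r$. Write $F\cup\{w_{i-1}\}$ and $F\cup\{w_i\}$ for these two facets of $P_i$, with $w_0=u_1$ and $w_r=u_2$. Put $R=F\cup\{w_0,\dots,w_r\}$. Each piece has exactly $k+2$ vertices in $R$. We now count the vertices that are not tubular in $S$.
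\begin{itemize}
\item A vertex outside $R$ lies in a single piece $P$, and $P$ is nontrivial. If the vertex is tubular in $P$ and has no pole in $R$, then it is tubular in $S$. By \eqref{eq:poles}, at most $2(k+2)$ tubular vertices of $P$ have a pole in $R$. So $P$ contributes at most $\nu(P)+2k+4$ such vertices.
\item If $P_i$ and $P_{i+1}$ are trivial, then $w_i$ is thin in $S'$ with poles $w_{i-1}$ and $w_{i+1}$. Hence, for $2\le i\le r-2$, the vertex $w_i$ is tubular in $S$ unless one of $P_{i-1},\dots,P_{i+2}$ is nontrivial. Each nontrivial piece accounts for at most $4$ exceptions.
\item The remaining vertices lie in $F\cup\{u,w_1,w_{r-1}\}$.
\end{itemize}
By the induction hypothesis,
\[
\nu(S)\le k+3+\sum_{P_i\text{ nontrivial}}\big(\nu(P_i)+2k+8\big)\le k+3+11k(e-1).
\]
Since $3k+11\le11k$, the claim follows.
\end{proof}

We will apply the lemma in the following form, which does not assume primality.

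\begin{corollary}\label{cor:stability}
Let $S$ be a homology $k$-sphere. Let $Y$ be a set of vertices that includes all vertices of missing $k$-faces and all vertices of degree $k+1$. With at most $3|Y|+11k\exc(S)$ exceptions, every vertex of $S$ is tubular, lies outside $Y$, and has both poles outside $Y$.
\end{corollary}

\begin{proof}
A vertex outside $Y$ lies in a single prime piece $P$ and has the same link there, so $P$ is nontrivial. If the vertex is an exception, then it is not tubular in $P$, or it is tubular in $P$ and has a pole in $Y$. By \eqref{eq:poles}, there are at most $\nu(P)+2|Y\cap V(P)|$ such vertices in $P$. Suppose there are $q$ nontrivial pieces. The ordering of the pieces gives $\sum_P|Y\cap V(P)|\le|Y|+(k+1)q$, and Lemma~\ref{lem:tubular} gives $\sum_P\nu(P)\le11k\exc(S)-(2k+8)q$, where both sums are over the nontrivial pieces. Adding the vertices of $Y$ gives the bound.
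\end{proof}

\section{The Upper Bound on the Threshold}

In this section we prove Theorem~\ref{thm:upper}(i). We keep the $(k-1)$-skeleton on $[t]\subseteq[n]$ as it is, and fill the sets $\sigma\in\binom{[t]}{k+1}$ one after another, with $O(\log n)$ new vertices each.

\paragraph{Set-Up.}
By monotonicity we may take $p=(1+\epsilon)\hat p$. Fix $\delta\in(0,1)$ with $(1-\delta)(1+\epsilon)^k>1$. The number $np^k=(1+\epsilon)^k/\gamma_k$ is a constant, and by \eqref{eq:growth} we can fix an integer $s\ge100(k+1)^2/\delta$ with
\begin{equation}\label{eq:s}
s^{-4}\,|\T_s|\,(1-\delta)^s(np^k)^{s+1}\ge3.
\end{equation}
Let $m=\lfloor n/s^2\rfloor$ and $h=\lceil0.9\log_2n\rceil$. Choose $\beta>0$ so small that for large $n$
\begin{equation}\label{eq:budget}
t+\binom t{k+1}\big(1+(k+1)(s+1)h\big)\le\frac{\delta n}2.
\end{equation}

Let $F\in\binom{[t]}k$, and let $a,b\notin[t]$ be distinct vertices. Take the $k$ simplices $\{a,b\}\cup F\setminus\{v\}$, $v\in F$, and replace the one with $v=\min F$ by a filling from $\T_s$ whose inner vertices lie outside $[t]$. We call the result an \emph{$F$-connector} from $a$ to $b$. It has $k(s+1)$ facets, and $s+2$ vertices outside $F$.

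Call a complex on $[n]$ \emph{well connected} if the following holds for all $F\in\binom{[t]}k$ and all disjoint $A,B,W\subseteq[n]\setminus[t]$ with $|A|=|B|=m$ and $|W|\ge(1-\delta)n$: the complex contains an $F$-connector from a vertex of $A$ to a vertex of $B$ whose inner vertices lie in $W$. For $X^k(n,p)$, this depends only on the facets with at most $k-1$ vertices in $[t]$.

\paragraph{The Main Construction.}
A \emph{web} for $\sigma\in\binom{[t]}{k+1}$ consists of a root $v_0$ and, for each $F\in\binom\sigma k$, a tree rooted at $v_0$ with $2^i$ vertices on level $i$ for $0\le i\le h$. Each edge of this tree comes with an $F$-connector from the parent to the child. Apart from the common root, all tree vertices and all inner vertices of connectors are required to be distinct.

We find webs by a search in the spirit of the depth-first search argument of Krivelevich and Sudakov \cite{KS}.

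\begin{lemma}\label{lem:web}
Let $n$ be large, let $X$ be well connected, and let $[t]\subseteq U\subseteq[n]$ with $|U|\le\delta n/2$. Then every $\sigma\in\binom{[t]}{k+1}$ has a web in $X$ whose tree vertices and inner vertices avoid $U$.
\end{lemma}

\begin{proof}
Mark the vertices of $U$ as used. From now on every vertex we take is marked as used, and marks are never removed. An \emph{attempt} takes an unused root and builds the $k+1$ trees together, level by level. To build level $i+1$ of the tree for $F$, go through the vertices on level $i$. Give each of them children, by $F$-connectors on unused vertices, until it has four or no further connector is available. Stop as soon as the new level has $2^{i+1}$ vertices.

If the level cannot be completed, abandon the attempt and start a new one. In that case more than $2^{i-1}$ vertices on level $i$ have fewer than four children. Call them \emph{$F$-dead}. From then on, no $F$-connector leads from an $F$-dead vertex to an unused vertex through unused inner vertices. The abandoned attempt has used at most $(k+1)(s+1)2^{i+2}$ vertices, which is at most $8(k+1)(s+1)$ for each of its dead vertices.

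Suppose no attempt succeeds, and stop after the first one that brings the total number of dead vertices to at least $(k+1)m$. A single attempt uses $O(2^h)=o(n)$ vertices. By the choice of $s$, the number of used vertices therefore never exceeds
\[
\delta n/2+8(k+1)^2(s+1)m+o(n)\le\delta n-m.
\]
For some $F$ there is a set $A$ of $m$ vertices that are $F$-dead. Let $B$ consist of $m$ unused vertices, and let $W$ consist of all other unused vertices. These sets contradict the assumption that $X$ is well connected.
\end{proof}

\paragraph{Connectors in Random Complexes.}
To control overlaps between connectors we need a simple count.

\begin{lemma}\label{lem:sparse}
Let $S$ be a $2$-sphere (with $k=2$) or a stacked $k$-sphere. If a nonempty proper subset $H$ of its facets covers $q$ vertices, then $|H|\le k(q-k-1)+1$.
\end{lemma}

\begin{proof}
For $k=2$, the edges of $H$ cut the sphere into at most $2q-4$ regions, and at least one region is not a triangle of $H$.

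For stacked spheres we use induction. The claim is clear for the trivial sphere. Let $S$ arise from $S_0$ by a stellar subdivision of $\pi$ with new vertex $w$, and let $H_0$ be the set of facets of $H$ that avoid $w$. If $H_0=\emptyset$, then $H$ lies in a trivial sphere and omits its facet $\pi$. If $H_0=H$, apply the induction hypothesis to $H$. If $|H\setminus H_0|=k+1$, apply it to $H_0\cup\{\pi\}$. Otherwise apply it to $H_0$. In the last two cases we lose at least one vertex and at most $k$ facets.
\end{proof}

\begin{lemma}\label{lem:connected}
A.a.s.\ $X^k(n,p)$ is well connected.
\end{lemma}

\begin{proof}
Fix $F,A,B,W$. There are $m^2|\T_s|\,|W|(|W|-1)\cdots(|W|-s+1)$ possible connectors, and they have distinct sets of facets. By \eqref{eq:s}, the expected number that are present is $\mu\ge(3-o(1))n$.

Let $H$ be a nonempty proper subset of the facets of a connector, and suppose it covers $q$ vertices outside $F$. We claim that
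\begin{equation}\label{eq:overlap}
|H|\le k(q-1)-1.
\end{equation}
Let $T$ be the set of facets of the filling in the connector, and let $\tau$ be the simplex it fills. We apply Lemma~\ref{lem:sparse} to the sphere with facets $T\cup\{\tau\}$. If $H$ does not cover both $a$ and $b$, then $H\subseteq T$ and $H$ covers at most $q+k-1$ vertices. Then $|H|\le k(q-2)+1$, which is enough. If $H\supseteq T$, then $q=s+2$, and \eqref{eq:overlap} says only that $H$ is a proper subset. In the remaining case $(H\cap T)\cup\{\tau\}$ is a proper subset of the facets of the sphere and covers $q+k-1$ vertices. So $|H\cap T|\le k(q-2)$, and $H$ has at most $k-1$ further facets. This proves \eqref{eq:overlap}.

Let $\Delta$ be the expected number of ordered pairs of distinct connectors that are both present and share a facet. Group the pairs by the values of $q$ and $|H|$ for their set $H$ of common facets. There are $O(1)$ groups, and each contributes
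\[
O\big(n^{2(s+2)-q}p^{2k(s+1)-|H|}\big)=O\big(n^{2-q+|H|/k}\big)=O\big(n^{1-1/k}\big).
\]
By Janson's inequality \cite[Chapter~8]{AS}, the probability that no connector is present is at most $\exp(-\mu+\Delta/2)\le\exp(-(3-o(1))n)$. A union bound over the at most $n^k4^n$ choices of $F,A,B,W$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(i)]
Expose the facets with at most $k-1$ vertices in $[t]$. By Lemma~\ref{lem:connected} we may assume that the complex is well connected. For each $\sigma\in\binom{[t]}{k+1}$, $F\in\binom\sigma k$ and $v\notin[t]$, take an independent coin $\xi(\sigma,F,v)$ with success probability $p/t$. Each $F$ lies in fewer than $t$ sets $\sigma$. We can therefore couple the coins with the unexposed facets so that $F\cup\{v\}$ is present whenever some $\xi(\sigma,F,v)$ succeeds.

Treat the sets $\sigma$ in turn. Let $U$ consist of $[t]$ and the vertices of the fillings built so far, and take a web for $\sigma$ from Lemma~\ref{lem:web}. Only now expose the coins belonging to $\sigma$. For a given $F\in\binom\sigma k$, the probability that $\xi(\sigma,F,v)$ fails for all $v$ on level $h$ of the tree for $F$ is at most
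\[
\exp(-2^hp/t)\le\exp\big(-\Omega(n^{0.9-1/2-1/3})\big)=\exp\big(-\Omega(n^{1/15})\big).
\]
There are $O(n)$ pairs $(\sigma,F)$, so a.a.s.\ this never happens.

For each $F\in\binom\sigma k$ we thus get a path $v_0,v_1,\dots,v_h$ from the root such that $F\cup\{v_h\}$ is present. The connectors along these $k+1$ paths, together with the $k+1$ final facets, form a filling of $\sigma$. To see this, subdivide $\sigma$ stellarly at $v_0$. Then, for each $F$ and $i=0,\dots,h-1$, subdivide $F\cup\{v_i\}$ stellarly at $v_{i+1}$. Finally replace one facet around each edge $v_iv_{i+1}$ by the filling in its connector.

This filling has $1+(k+1)(s+1)h$ inner vertices, none of them in $U$. The rest of the web is discarded. By \eqref{eq:budget} we have $|U|\le\delta n/2$ throughout, and in the end the fillings form a subdivision of $K_t^k$.
\end{proof}

\section{The Lower Bound on the Threshold}

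In this section we prove Theorems~\ref{thm:upper}(ii) and~\ref{thm:lower}. Let $t\ge k+3$ and $M=\binom t{k+1}$. The expected number of subdivisions of $K_t^k$ in $X^k(n,p)$ is at most
\begin{equation}\label{eq:first}
\sum_Zn^{f_0(Z)}p^{f_k(Z)},
\end{equation}
where $Z$ runs over the types of subdivisions. We sort the types by their \emph{excess}
\[
\exc(Z)=\big(f_k(Z)-M\big)-k\big(f_0(Z)-t\big).
\]
For $p$ of order $n^{-1/k}$, each unit of excess costs a factor $n^{-1/k}$ in \eqref{eq:first}.

\paragraph{The Number of Subdivisions.}
Let $\omega(Z)$ be the number of outer vertices of $Z$ that are not in $[t]$.

\begin{lemma}\label{lem:excess}
Every subdivision $Z$ of $K_t^k$ satisfies
\[
\exc(Z)\ge\frac k2\,\omega(Z)+\frac1{t-k-1}\sum_{Q\in\binom{[t]}{k+2}}\exc(Z_Q)\ge0.
\]
\end{lemma}

\begin{proof}
We have $\exc(Z_Q)=\big(f_k(Z_Q)-(k+2)\big)-k\big(f_0(Z_Q)-(k+2)\big)\ge0$. Each facet of $K_t^k$ lies in $t-k-1$ sets $Q$, so each facet and each inner vertex of $Z$ lies in $t-k-1$ of the spheres $Z_Q$. An outer vertex lies in at least $\binom{t-k}2\ge\frac32(t-k-1)$ of them. Summing over $Q$ gives $\sum_Q\exc(Z_Q)\le(t-k-1)\big(\exc(Z)-\frac k2\omega(Z)\big)$.
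\end{proof}

\begin{lemma}\label{lem:count}
There is a constant $C_1$, depending only on $k$, such that $K_t^k$ has at most $C_1^N$ types of subdivisions with $N$ facets.
\end{lemma}

\begin{proof}
Given $Z$, mark an ordered top-dimensional simplex of $Z_\rho$ for each nonempty face $\rho$ of $K_t^k$. For each facet $\sigma$, record the isomorphism class of $Z_\sigma$ together with the carriers of its vertices and the marks for all $\rho\subseteq\sigma$. If $Z_\sigma$ has $N_\sigma$ facets, it has at most $q=(k+1)N_\sigma$ vertices. By Theorem~\ref{thm:AB}, the number of possible records for $\sigma$ is at most
\[
C_0^{N_\sigma}\,2^{(k+1)q}\,q^{(k+1)2^{k+1}}\le C^{N_\sigma}
\]
for some $C=C(k)$. There are at most $2^N$ ways to choose the positive integers $N_\sigma$ with sum $N$.

The records determine the type. Indeed, if $Z$ and $Z'$ have the same records, there are isomorphisms $Z_\sigma\to Z'_\sigma$ that preserve carriers and marks. Those for $\sigma$ and $\sigma'$ agree on the marked simplex of the ball $Z_{\sigma\cap\sigma'}$, and hence on the whole ball. So they combine to an isomorphism $Z\to Z'$.
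\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(ii)]
We may assume $C_1c\ge1$. Only types with $v\le n$ vertices can occur. By Lemma~\ref{lem:excess}, such a type has $kv+j$ facets with $j\ge M-kt\ge M/2$, for large $n$. Also $C_1p\le n^{-1/(2k)}$ for large $n$. So the expected number of subdivisions is at most
\[
\sum_{v=1}^n\ \sum_{j\ge M/2}n^v(C_1p)^{kv+j}\le2n\,(C_1c)^{kn}\,n^{-M/(4k)}.
\]
Since $M\log n\sim(\beta')^{k+1}n/(k+1)!$, this tends to $0$ when $\beta'$ is large.
\end{proof}

From now on $t$ is fixed, and constants may depend on it.

\paragraph{Reduced Subdivisions.}
Let $k\ge3$. Call $\tau$ a \emph{hollow simplex} of $Z$ if, for some facet $\sigma\ne\tau$ of $K_t^k$, it is a missing $k$-face of $Z_\sigma$. Call $Z$ \emph{reduced} if it has no hollow simplex.

The vertices of a hollow simplex $\tau$ are affinely independent, since otherwise Radon's theorem would give two disjoint faces of $\partial\tau$ that intersect. Every open simplex of $Z_\sigma$ not in $\partial\tau$ lies either inside or outside $\conv\tau$. Replacing those inside by $\tau$ itself gives a subdivision with fewer facets. By repeating this we reach a reduced subdivision $Z_0$, whose $(k-1)$-skeleton is a subcomplex of $Z$. Hence
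\begin{equation}\label{eq:decompose}
\text{every $Z$ arises from a reduced $Z_0$ by replacing each facet with a filling.}
\end{equation}

The next lemma is the key estimate. It shows that, for given excess, the number of reduced subdivisions grows subexponentially in the number of facets.

\begin{lemma}\label{lem:reduced}
Let $k\ge3$ and $0<z<1$. There is a constant $C_2=C_2(k,t,z)$ such that for every $e\ge0$
\[
\sum_{Z\text{ reduced},\ \exc(Z)=e}z^{f_k(Z)}\le C_2^{e+1},
\]
where the sum is over types.
\end{lemma}

\begin{proof}
Let $Z$ be reduced with excess $e$. We shrink it to a subdivision of size $O(e+1)$.

\smallskip\noindent\emph{Step 1: Almost all vertices lie on chains.}
Fix $Q\in\binom{[t]}{k+2}$. A missing $k$-face of $Z_Q$ contains no inner vertex. For if it contained one with carrier $\sigma$, all its vertices would lie in $Z_\sigma$, and it would be hollow. Similarly, an inner vertex of degree $k+1$ with carrier $\sigma$ must have link $\partial\sigma$, so there is at most one for each $\sigma$.

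Apply Corollary~\ref{cor:stability} to $Z_Q$, with $Y$ consisting of the outer vertices and these at most $k+2$ inner vertices. By Lemma~\ref{lem:excess}, both $|Y|$ and $\exc(Z_Q)$ are $O(e+1)$. Inner vertices have the same link in $Z_Q$ as in $Z$. Taking all $Q$ together, we find that all but $O(e+1)$ vertices of $Z$ are thin inner vertices whose two poles are thin inner vertices. Call the other vertices \emph{exceptional}.

Join two thin inner vertices if they are poles of each other, and call the components of this graph \emph{chains}. Each chain is a path or a cycle. Its vertices have a common carrier $\sigma$ and, by \eqref{eq:poles}, a common base $F$. List them as $u_1,\dots,u_r$, and define $u_0$ and $u_{r+1}$ so that the poles of $u_i$ are $u_{i-1}$ and $u_{i+1}$ for $1\le i\le r$.

\smallskip\noindent\emph{Step 2: The geometry of a chain.}
Identify the affine hull of $\sigma$ with $\R^k$. Let $ab$ be one of the edges $u_iu_{i+1}$, $0\le i\le r$. Its link is $\partial F$, and its star is a neighbourhood of its midpoint. Projecting along $ab$ therefore maps the edge to an interior point of the image of $\conv F$. So $F$ spans a hyperplane, and the line through $a$ and $b$ meets this hyperplane in a single point, which lies in the relative interior of $\conv F$.

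Let $\lambda$ be an affine function whose zero set is this hyperplane, and write $[v]_F=\conv(F\cup\{v\})$. Then $\lambda(a)\ne\lambda(b)$. If $0<\lambda(a)<\lambda(b)$, then $a$ is an interior point of $[b]_F$, and the $k$ facets around $ab$ tile the closure of $[b]_F\setminus[a]_F$.

We claim that $\lambda(u_0),\dots,\lambda(u_{r+1})$ is strictly monotone. Otherwise some $\lambda(u_i)$ with $1\le i\le r$ is a local extremum of the sequence. After changing the sign of $\lambda$ if necessary, it is a nonnegative local maximum or a positive local minimum. In the first case $\lambda\le\lambda(u_i)$ on the whole star of $u_i$. In the second case this star misses the interior of $[u_i]_F$. Both are impossible, since the star is a neighbourhood of $u_i$.

In particular, every chain is a path. Its end vertices are exceptional, so there are $O(e+1)$ chains.

\smallskip\noindent\emph{Step 3: Shortening the chains.}
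Assume that $\lambda$ increases along the chain. Let $j\ge1$ be the least index with $\lambda(u_j)>0$, and suppose that it exists and $j<r$. The simplices $[u_j]_F\subset\dots\subset[u_{r+1}]_F$ are nested, and the facets around the edges $u_ju_{j+1},\dots,u_ru_{r+1}$ tile the closure of $[u_{r+1}]_F\setminus[u_j]_F$. The join of the single edge $u_ju_{r+1}$ with $\partial F$ triangulates the same region and has the same boundary complex. Substituting it deletes $u_{j+1},\dots,u_r$ and gives another subdivision of $K_t^k$. Do the same on the side where $\lambda<0$. At most three vertices of the chain remain.

Only chains with $r\ge2$ are changed. For such a chain, each vertex of $F$ has degree at least $(k-1)+(r+2)>k+2$ and is not thin. Moreover, $u_0$ and $u_{r+1}$ lie on no chain. So a facet that meets this chain meets no other chain, and the substitutions involve disjoint sets of facets. Performing all of them gives a subdivision $Z^\circ$ with $O(e+1)$ vertices, in which no facet contains two new edges. We have lost $k$ facets for each deleted vertex, so $\exc(Z^\circ)=e$. Hence $Z^\circ$ has $O(e+1)$ facets and $O(e+1)$ edges.

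The type of $Z$ is determined by the type of $Z^\circ$ and the number of vertices to be reinserted on each edge. Each reinserted vertex adds $k$ facets. The types $Z$ that lead to a given $Z^\circ$ therefore contribute at most $(1-z^k)^{-f_1(Z^\circ)}$ to the sum. By Lemma~\ref{lem:count} there are at most $\exp(O(e+1))$ types $Z^\circ$, and the lemma follows.
\end{proof}

\paragraph{The Total Weight of Fillings.}
Still assuming $k\ge3$, put
\[
x=(1-\epsilon)\gamma_k^{-1/k},\qquad y=n^{-1/k},\qquad z=(k+1)^{-1/k}.
\]
Then $xy=(1-\epsilon)\hat p$ and $z-z^{k+1}=\gamma_k^{-1/k}>x$.

Regard a filling $T$ as a subdivision of $K_{k+3}^k$ in which only one facet is subdivided. If $T$ has $s$ inner vertices and $N(T)$ facets of its own, then $\exc(T)=N(T)-1-ks$. Replacing a facet of any subdivision by $T$ increases the excess by $\exc(T)$. Give $T$ the \emph{weight} $x^{N(T)}y^{\exc(T)}$. The total weight $B$ of the stacked fillings satisfies $B=x+B^{k+1}$, as in \cite{LubetzkyPeled}. We show that all other fillings together perturb this recursion by only $O(y)$.

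\begin{lemma}\label{lem:fillings}
For large $n$, the total weight of all types of fillings of a $k$-simplex $\sigma$ is at most $z$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of types of reduced fillings with more than one facet. For $P\in\mathcal P$, the complex $P\cup\{\sigma\}$ is a prime $k$-sphere of excess $\exc(P)$. If this excess is $0$, the sphere is trivial by Theorem~\ref{thm:LBT}, and $P$ is the stellar subdivision of $\sigma$. Lemma~\ref{lem:reduced} with $t=k+3$ now gives
\[
\sum_{P\in\mathcal P}y^{\exc(P)}z^{N(P)}=z^{k+1}+O\Big(\sum_{e\ge1}C_2^{e+1}y^e\Big)=z^{k+1}+O(y)\le z-x
\]
for large $n$.

Let $B_N$ be the total weight of the types with at most $N$ facets, so that $B_1=x\le z$. Removing a hollow simplex leaves a facet other than $\sigma$. By \eqref{eq:decompose}, every filling with more than one facet therefore arises from some $P\in\mathcal P$ by replacing each facet with a smaller filling. If $B_{N-1}\le z$, it follows that
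\[
B_N\le x+\sum_{P\in\mathcal P}y^{\exc(P)}B_{N-1}^{N(P)}\le z.
\]
The lemma follows by induction on $N$.
\end{proof}

\paragraph{Completing the First Moment Bound.}
We can now sum \eqref{eq:first}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Every subdivision has at least $M$ facets, so \eqref{eq:first} divided by $p^M$ is nondecreasing in $p$. It is therefore enough to treat $p=(1-\epsilon)\hat p$.

Let $k\ge3$. Then $n^{f_0(Z)}p^{f_k(Z)}=n^ty^M\cdot x^{f_k(Z)}y^{\exc(Z)}$. By \eqref{eq:decompose} and Lemmas~\ref{lem:fillings} and~\ref{lem:reduced},
\[
\sum_Zx^{f_k(Z)}y^{\exc(Z)}\le\sum_{Z_0\text{ reduced}}z^{f_k(Z_0)}y^{\exc(Z_0)}\le\sum_{e\ge0}C_2^{e+1}y^e=O(1).
\]
So \eqref{eq:first} is $O(n^ty^M)=O(n^tp^M)$.

Let $k=2$. A type is determined by the numbers $\ell_\rho$ of new vertices on the edges $\rho$ of $K_t^2$ and by a triangulated disk for each triangle $\sigma$. The boundary of this disk has length $\ell_\sigma+3$, where $\ell_\sigma=\sum_{\rho\subset\sigma}\ell_\rho$. Each edge lies in $t-2$ triangles. By \eqref{eq:brown}, the sum \eqref{eq:first} is at most
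\[
n^t\sum_{(\ell_\rho)}n^{\sum_\rho\ell_\rho}\prod_\sigma\Big((22p)^{\ell_\sigma+1}\sum_{s\ge0}(\gamma_2np^2)^s\Big)
=O(n^tp^M)\Big(\sum_{\ell\ge0}\big(n(22p)^{t-2}\big)^\ell\Big)^{\binom t2},
\]
where we used $\gamma_2np^2=(1-\epsilon)^2<1$. As $t\ge5$, we have $n(22p)^{t-2}\to0$, so the last factor is bounded.
\end{proof}

\paragraph{Concluding Remarks.}
For $k\ge3$, the lower bound uses the geometric definition of a subdivision, both in Theorem~\ref{thm:AB} and in the reductions of this section. One could ask instead for an arbitrary subcomplex homeomorphic to $K_t^k$. Theorem~\ref{thm:upper}(i) applies to this weaker notion as well, but we do not prove a matching lower bound for it. Our method would need an exponential bound on the number of triangulated balls or spheres with $N$ facets, which is a long-standing open problem already in dimension $3$ (see \cite{DP}). Theorem~\ref{thm:stability} needs no geometric assumption.

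It would also be interesting to determine the width of the critical window around $\hat p$, and how the largest complete topological minor grows inside it.

\end{document}
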